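\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Log-concavity of face numbers]{Log-concavity of face numbers via toric intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the $f$-vector of every convex $5$-polytope is log-concave, and that five is the largest dimension in which this holds. The proof rests on the linear inequality $2f_2\leq 8f_1-15f_0+11$, which also gives the optimal asymptotic constant $15/8$ in the comparison of $f_1^2$ with $f_0f_2$. For $6$-polytopes we prove $f_3\leq 3f_2-4f_1+4f_0-4$ and deduce the two middle log-concavity inequalities, with the optimal constant $32/27$. The polytopes need not be simplicial, simple or rational. We work with Minkowski weights on generic projections of the boundary complex. The dimensions of these spaces are controlled by the hard Lefschetz theorem for combinatorial intersection cohomology, by an inequality of Pascal type, and by a reciprocity formula relating a polytope to its polar.
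\end{abstract}

\maketitle

\section{Introduction}

We determine the dimensions in which the face numbers of all convex polytopes form a log-concave sequence. The intersection cohomology of a polytope is usually used to obtain inequalities for flag numbers. Here we apply it to spaces having one coordinate for each face, and so obtain inequalities for the face numbers themselves.

\subsection{Face numbers and log-concavity}
We first fix notation and recall the problem; see \cite{G,Z} for background.

Let $P$ be a convex polytope of dimension $d$, and let $f_k=f_k(P)$ be the number of its $k$-dimensional faces. The polar polytope $P^*$ has $f_k(P^*)=f_{d-1-k}(P)$. The $f$-vector $(f_0,\dots,f_{d-1})$ is {\it log-concave} if
\begin{equation}\label{lc}
f_k^2\geq f_{k-1}f_{k+1}
\end{equation}
for all $1\leq k\leq d-2$. With $f_{-1}=f_d=1$, the cases $k=0$ and $k=d-1$ always hold, since $f_1\leq \binom{f_0}{2}$.

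A positive log-concave sequence is unimodal, and unimodality of $f$-vectors fails in large dimensions. It fails for simplicial polytopes of dimension $20$, and for general polytopes of dimension $8$; see \cite{Bj,E} and \cite[Sect.8.6]{Z}. On the other hand, \eqref{lc} holds for $d\leq 4$ by Euler's formula, and it holds for cyclic and ordinary polytopes by work of Major \cite{Ma}. For $5$-polytopes, Kalai's inequality
\begin{equation}\label{kal}
3f_2\geq 2f_1+2f_3
\end{equation}
gives unimodality and the case $k=2$ of \eqref{lc}; see \cite{K1,W}. Werner \cite{W} studied these properties dimension by dimension, using the known linear inequalities for flag numbers, and left open the question of log-concavity for $5\leq d\leq 7$. We answer it as follows.

\begin{thm}\label{main}
The $f$-vectors of all convex $d$-polytopes are log-concave if and only if $d\leq 5$.
\end{thm}

The main content is the positive statement for $d=5$. The counterexamples for $d\geq 6$ come from classical constructions.

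\subsection{Sharp inequalities in dimensions five and six}
The positive results follow from two linear inequalities.

\begin{thm}[Linear inequalities]\label{lin} \
\begin{itemize}
\item[(a)] Every $5$-polytope satisfies
\begin{equation}\label{lin5}
2f_2\leq 8f_1-15f_0+11.
\end{equation}
\item[(b)] Every $6$-polytope satisfies
\begin{equation}\label{lin6}
f_3\leq 3f_2-4f_1+4f_0-4.
\end{equation}
\end{itemize}
\end{thm}

Both are tight to leading order on cyclic polytopes with many vertices. The second is also tight to leading order on their polars. The two sides of the first differ by exactly $1$ on every polytope obtained from the $5$-simplex by successively truncating vertices.

\begin{thm}[Optimal constants]\label{quad} \
\begin{itemize}
\item[(a)] Every $5$-polytope satisfies
$$f_1^2\geq \tfrac{15}{8}\, f_0\big(f_2-\tfrac{11}{2}\big),\qquad
f_2^2\geq \tfrac{16}{9}\, f_1f_3,\qquad
f_3^2\geq \tfrac{15}{8}\, f_4\big(f_2-\tfrac{11}{2}\big).$$
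\item[(b)] Every $6$-polytope satisfies
$$f_2^2> \tfrac{32}{27}\, f_1f_3,\qquad f_3^2> \tfrac{32}{27}\, f_2f_4.$$
\item[(c)] None of the constants $15/8$, $16/9$ and $32/27$ can be increased.
\item[(d)] Let $d\geq 6$ and $1\leq k\leq d-2$, with $(d,k)\notin\{(6,2),(6,3),(7,3)\}$. Then \eqref{lc} fails for some $d$-polytope.
\end{itemize}
\end{thm}

The middle inequality in (a) is a consequence of \eqref{kal} and is included for completeness.

\begin{rem}
These results decide the individual inequality \eqref{lc} for every pair $(d,k)$ except $(7,3)$, which is not treated here. That case does not affect Theorem \ref{main}, because \eqref{lc} fails for $d=7$ at $k=1,2,4,5$. Part (b) also implies that the $f$-vector of a $6$-polytope is unimodal, since $f_0<f_1$ and $f_4>f_5$. \qed
\end{rem}

\subsection{Geometric viewpoint}
Let $C\subset V=\bR^{d+1}$ be the cone over $P$. Project $V$ generically onto $\bR^m$, and let $b_{r,m}$ be the dimension of the space of weights on the $r$-dimensional faces of $C$ which are balanced after projection. Then $b_{r,r-1}=f_{r-1}$, and $b_{r,r}$ is the dimension of a space of cellular cycles. We estimate the differences
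$$e_{r,m}=b_{r,m}-b_{r,m+1}$$
by means of the following properties.
\begin{enumerate}
\item ({\it Lefschetz injectivity}) For $m=d$ and $r>d/2$, a power of the natural lowering operator on weights is injective (Theorem \ref{HL}).
\item ({\it Pascal inequality}) The ranks of the powers of this operator satisfy Pascal's recursion as an inequality (Proposition \ref{pas}).
\item ({\it Reciprocity}) One has $e_{r,r}(P)=e_{d+1-r,\,d+1-r}(P^*)$ (Proposition \ref{rec}).
\item ({\it Sweeping}) The number $e_{2,m}$ is at least the number of vertices which are highest in some $m$-dimensional face (Proposition \ref{sweep}).
\end{enumerate}

Several ingredients have well-known precursors. The weights are the Minkowski weights of Fulton--Sturmfels \cite{FS} and McMullen \cite{Mc}, which in the simplicial case are the stresses of Lee \cite{L}. Property (1) is deduced from Karu's hard Lefschetz theorem \cite{Ka}. For rational polytopes it reflects the fact that the pure part of cohomology embeds in intersection cohomology, see \cite{We}. The use of a generic flag of linear forms is modeled on algebraic shifting \cite{K2}. Bounding $f_2$ by $4f_1$ through a Lefschetz theorem parallels Adiprasito's proof of the Gr\"unbaum--Kalai--Sarkaria inequality for simplicial complexes \cite{Ad}. Property (3) is akin to the classical relation between stresses and parallel redrawings. Bounds for ratios of face numbers of general polytopes were obtained by different methods by Hinman \cite{H}.

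\subsection{Structure of the paper}
In Section \ref{sec2} we define weights and their lowering operators. In Section \ref{sec3} we prove Lefschetz injectivity. In Section \ref{sec4} we introduce the numbers $b_{r,m}$ and $e_{r,m}$ and prove properties (2)--(4). In Section \ref{sec5} we prove Theorem \ref{lin} and the positive parts of Theorems \ref{main} and \ref{quad}. Section \ref{sec6} contains the examples.

\section{Minkowski weights on cone complexes}\label{sec2}

Let $V$ be a finite dimensional real vector space, and let $\cK$ be a finite complex of pointed polyhedral cones in $V$. For $F\in\cK$ let $V_F$ be its linear span, and call $\dim V_F$ the {\it rank} of $F$. If $F$ has rank $r$, fix $0\neq\omega_F\in\Lambda^rV_F$, with $\omega_{\{0\}}=1$.

If $G$ is a facet of $F$, written $G\lessdot F$, define $[F:G]\in\{\pm1\}$ by requiring that
\begin{equation}\label{inc}
[F:G]\,\omega_F=g_{F,G}\wedge\omega_G \quad\text{for some } g_{F,G}\in F.
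\end{equation}
These signs define the augmented cellular chain complex $(C_\bullet(\cK),\partial)$, where $C_r(\cK)$ has the cones of rank $r$ as a basis.

\begin{df}
A {\it weight of rank $r$} is a family $w=(w_F)$, indexed by the cones of rank $r$, with $w_F\in\Lambda^rV_F$. For $\eta\in\Lambda^rV^*$ put
$$\langle w,\eta\rangle:=\sum_F\eta(w_F)\,F\in C_r(\cK).$$
For a subspace $L\subset V^*$, let $\cW_r(L)$ be the space of weights $w$ such that $\partial\langle w,\eta\rangle=0$ for all $\eta\in\Lambda^rL$.
\end{df}

For the rest of this section let $r\geq1$, and assume that
\begin{equation}\label{adm}
V_G\cap L^\perp=0\quad\text{for all cones $G$ of rank less than $r$.}
\end{equation}
For a weight $w$ of rank $r$ and a cone $G$ of rank $r-1$, we can write
\begin{equation}\label{nG}
\sum_{F\gtrdot G}[F:G]\,w_F=n_G\wedge\omega_G,
\end{equation}
with $n_G\in V$ determined modulo $V_G$. By \eqref{adm}, the image of $\omega_G$ in $\Lambda^{r-1}(V/L^\perp)$ is nonzero. Hence $w\in\cW_r(L)$ if and only if $n_G\in V_G+L^\perp$ for all $G$. In this case we always take the unique representative $n_G\in L^\perp$.

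\begin{df}
For $w\in\cW_r(L)$ and $\xi\in V^*$, let $D_\xi w$ be the weight of rank $r-1$ given by
$$(D_\xi w)_G:=\xi(n_G)\,\omega_G.$$
\end{df}

The operator $D_\xi$ is linear in $\xi$. If $L\subset L'$, its restriction to $\cW_r(L')\subset\cW_r(L)$ is the operator defined using $L'$.

\begin{lem}\label{D}
For $w\in\cW_r(L)$ and $\eta\in\Lambda^{r-1}L$ one has
\begin{equation}\label{char}
\langle D_\xi w,\eta\rangle=\partial\langle w,\xi\wedge\eta\rangle .
\end{equation}
Moreover, there is an exact sequence
\begin{equation}\label{ex}
0\longrightarrow\cW_r(L+\bR\xi)\longrightarrow\cW_r(L)\overset{D_\xi}{\longrightarrow}\cW_{r-1}(L).
\end{equation}
\end{lem}

\begin{proof}
Since $n_G\in L^\perp$, we have $(\xi\wedge\eta)(n_G\wedge\omega_G)=\xi(n_G)\,\eta(\omega_G)$, which is \eqref{char}. The right hand side of \eqref{char} is a cycle, so $D_\xi w\in\cW_{r-1}(L)$. Finally, $D_\xi w=0$ if and only if $n_G\in(L+\bR\xi)^\perp$ for all $G$.
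\end{proof}

\begin{lem}\label{comm}
For $r\geq2$, $w\in\cW_r(L)$ and $\xi,\xi'\in V^*$, one has $D_\xi D_{\xi'}w=D_{\xi'}D_\xi w$.
\end{lem}

\begin{proof}
Fix a cone $E$ of rank $r-2$. We work in $\overline V=V/V_E$, and use \eqref{adm} to regard $L^\perp$ as a subspace of $\overline V$. For $G\gtrdot E$, let $g_G\in\overline V$ be the class of $g_{G,E}$.

A cone $F\supset E$ of rank $r$ has exactly two facets $G,G'$ containing $E$. Define $c_F\in\bR$ by
$$[F:G][G:E]\,w_F=c_F\; g_{G'}\wedge g_G\wedge\omega_E .$$
Both sides change sign when $G$ and $G'$ are exchanged, so $c_F$ depends only on $F$. The defining equation can be rewritten as $[F:G]\,w_F=c_F\,g_{G'}\wedge\omega_G$. Hence there are $t_G\in\bR$ with
$$n_G=t_G\,g_G+\sum_{F\gtrdot G}c_F\,g_{G'}\quad\text{in }\overline V.$$
It follows that the tensor
$$S:=\sum_{G\gtrdot E}n_G\otimes g_G=\sum_Gt_G\,g_G\otimes g_G+\sum_Fc_F\,(g_G\otimes g_{G'}+g_{G'}\otimes g_G)$$
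is symmetric. It lies in $L^\perp\otimes\overline V$, and therefore in $L^\perp\otimes L^\perp$.

The vector attached by \eqref{nG} to the weight $D_{\xi'}w$ and the cone $E$ is $\sum_G\xi'(n_G)g_G$. Thus $(D_\xi D_{\xi'}w)_E=(\xi'\otimes\xi)(S)\,\omega_E$, which is symmetric in $\xi$ and $\xi'$.
\end{proof}

\section{Lefschetz injectivity via intersection cohomology}\label{sec3}

From now on $P$ is a $d$-polytope, $C\subset V=\bR^{d+1}$ is the cone over $P$, and $\cK$ is the complex of faces of $C$ unless stated otherwise. A $k$-dimensional face of $P$ corresponds to a cone of rank $k+1$.

\begin{thm}\label{HL}
Let $o$ be an interior point of $C$, let $L=o^\perp\subset V^*$, and let $\xi\in V^*$ satisfy $\xi(o)\neq0$. Then for $d/2<r\leq d$ the map
$$D_\xi^{\,2r-d}:\cW_r(L)\longrightarrow\cW_{d-r}(L)$$
is injective.
\end{thm}

We first recall what is needed from combinatorial intersection cohomology. We may assume that $\xi(o)>0$. The projection $V\to V/\bR o$ identifies $\partial C$ with a complete fan $\Sigma$, whose global linear functions are the elements of $L$. The restriction of $\xi$ to $\partial C$ becomes a strictly convex conewise linear function $\ell$ on $\Sigma$.

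Put $A=\Sym(L)$, with $L$ in degree one. For a graded $A$-module $M$ write $\overline M=M/LM$. A fan is given the topology whose open sets are its subfans, and $\cA$ denotes the sheaf of conewise polynomial functions. Let $\cL$ be the minimal extension sheaf of $\Sigma$, and let $IH^\bullet=\overline{\cL(\Sigma)}$. Choose a simplicial subdivision $\pi:\widehat\Sigma\to\Sigma$. We use the following results, none of which requires rationality.
\begin{itemize}
\item[(I)] The sheaves $\cL$ and $\pi_*\cA_{\widehat\Sigma}$ are flabby, and $\cL$ is a direct summand of $\pi_*\cA_{\widehat\Sigma}$ as a sheaf of graded $\cA_\Sigma$-modules; see \cite[Sect.2]{BBFK}, \cite[Thm.5.6]{BL}.
\item[(II)] Let $\sigma\in\Sigma$ have dimension $r$, with induced subdivision $\widehat\sigma$. Let $\cL(\sigma,\partial\sigma)$ and $\cA(\widehat\sigma,\partial\widehat\sigma)$ be the modules of sections vanishing on the boundary. Then $\overline{\cL(\sigma,\partial\sigma)}$ and $\overline{\cA(\widehat\sigma,\partial\widehat\sigma)}$ are both one-dimensional in degree $r$. This is a special case of Poincar\'e duality for quasi-convex fans \cite[Sect.6]{BBFK}.
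\item[(III)] For $r\geq d/2$ one has $\ell^{\,2r-d}\cdot IH^{d-r}=IH^r$. This follows from the hard Lefschetz theorem \cite{Ka}, see also \cite{BL2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{HL}]
Regard $\widehat\Sigma$ as a simplicial subdivision of $\partial C$, with ray generators $v_i\in V$. The ring $R=\cA(\widehat\Sigma)$ is its Stanley--Reisner ring, with variables $x_i$ satisfying $x_i(v_j)=\delta_{ij}$. A form $\theta\in V^*$ restricts to $\sum_i\theta(v_i)x_i$. For a cone $\tau$ of $\widehat\Sigma$, put $x_\tau=\prod_{i\in\tau}x_i$.

\smallskip
{\it Step 1: a presentation of $\overline R$.}
Filter $R$ by the size of the supports of monomials. The associated graded $A$-module is $\bigoplus_\tau A_\tau x_\tau$, where $A_\tau=A/(L\cap V_\tau^\perp)$ is the ring of polynomial functions on $V_\tau$. So the $x_\tau$ generate $R$ over $A$. They satisfy
$$\theta\cdot x_\gamma=\sum_{i\notin\gamma}\theta(v_i)\,x_{\gamma\cup i}\qquad(\theta\in L\cap V_\gamma^\perp),$$
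where the sum is over those $i$ for which $\gamma\cup i$ is a cone.

The abstract module with these generators and relations surjects onto $R$. It has a filtration whose associated graded module is a quotient of $\bigoplus_\tau A_\tau x_\tau$. Comparing Hilbert series, we see that it equals $R$. Hence $\overline R^{\,r}$ is generated by the $x_\tau$ with $|\tau|=r$, subject only to the relations
\begin{equation}\label{rel}
\sum_{i\notin\gamma}\theta(v_i)\,x_{\gamma\cup i}=0\qquad(|\gamma|=r-1,\ \theta\in L\cap V_\gamma^\perp).
\end{equation}

\smallskip
{\it Step 2: weights as functionals.}
For $\tau\in\widehat\Sigma$ take $\omega_\tau=\pm\bigwedge_{i\in\tau}v_i$. If $\tau$ lies in a face $F$ of $C$ of the same rank, choose the sign so that $\omega_\tau$ is a positive multiple of $\omega_F$.

Given $w\in\cW_r(L)$, define a weight $\widehat w$ on $\widehat\Sigma$ by $\widehat w_\tau=w_F$ if $\tau$ lies in a face $F$ of rank $r$, and $\widehat w_\tau=0$ otherwise. Then $\langle\widehat w,\eta\rangle$ is the subdivision of the chain $\langle w,\eta\rangle$. Since subdivision is a chain map, $\widehat w$ belongs to the space $\cW_r(L)$ of $\widehat\Sigma$. Formula \eqref{char} determines $D_\xi$ by \eqref{adm}, so the assignment $w\mapsto\widehat w$ commutes with $D_\xi$.

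Write $\widehat w_\tau=a_\tau\omega_\tau$. For $|\gamma|=r-1$ we have
$$\sum_{i\notin\gamma}a_{\gamma\cup i}\,v_i\equiv n_\gamma\pmod{V_\gamma},\qquad n_\gamma\in\bR o .$$
Thus $x_\tau\mapsto a_\tau$ respects \eqref{rel}, and defines a functional $\lambda_w:\overline R^{\,r}\to\bR$.

Choose $\theta\in L$ which agrees with $\xi$ on $V_\gamma$. In $\overline R$ we have $\ell x_\gamma=\sum_{i\notin\gamma}(\xi-\theta)(v_i)x_{\gamma\cup i}$, and hence $\lambda_w(\ell x_\gamma)=(\xi-\theta)(n_\gamma)=\xi(n_\gamma)$. In other words,
\begin{equation}\label{adj}
\lambda_w(\ell\cdot h)=\lambda_{D_\xi w}(h)\qquad(h\in\overline R^{\,r-1}).
\end{equation}

\smallskip
{\it Step 3: intersection cohomology detects weights.}
By (I), we may regard $IH^\bullet$ as a direct summand of $\overline R$ which is stable under $\ell$. Suppose that $D_\xi^{\,2r-d}w=0$. By \eqref{adj} and (III), $\lambda_w$ vanishes on $IH^r$. We show that this forces $w=0$.

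Let $J\subset R$ be the ideal of functions vanishing on the $r$-skeleton $\Sigma^{\leq r}$ of $\Sigma$. By the filtration of Step 1, $J$ is generated over $A$ by those $x_\tau$ for which $\tau$ lies in no cone of $\Sigma^{\leq r}$. For such $\tau$ with $|\tau|=r$ we have $a_\tau=0$. So $\lambda_w$ vanishes on the image of $J$ in $\overline R^{\,r}$.

Now let $\sigma\in\Sigma$ have dimension $r$, and let $\tau\subset\sigma$ be a cone of $\widehat\Sigma$ of dimension $r$. By (I) and (II), the inclusion induces an isomorphism $\overline{\cL(\sigma,\partial\sigma)}\to\overline{\cA(\widehat\sigma,\partial\widehat\sigma)}$ in degree $r$. Therefore
$$x_\tau|_\sigma=s+\sum_j\theta_jt_j,$$
with $s\in\cL(\sigma,\partial\sigma)$ of degree $r$, $\theta_j\in L$, and $t_j\in\cA(\widehat\sigma,\partial\widehat\sigma)$ of degree $r-1$.

Extend $s$ and the $t_j$ by zero to $\Sigma^{\leq r}$, and then by flabbiness to homogeneous global sections $\tilde s\in\cL(\Sigma)$ and $\tilde t_j\in R$. Then $x_\tau-\tilde s-\sum_j\theta_j\tilde t_j\in J$. Hence $a_\tau=\lambda_w(\tilde s)=0$, that is, $w_\sigma=0$.
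\end{proof}

\section{Computations via generic flags}\label{sec4}

Let $K\subset\bR$ be the field generated by the coordinates of a set of ray generators of $C$, and choose the $\omega_F$ over $K$. Call a basis $\xi_1,\dots,\xi_{d+1}$ of $V^*$ {\it generic} if its $(d+1)^2$ coordinates are algebraically independent over $K$.

Generic bases are dense in the Euclidean topology, and a permutation of a generic basis is generic. Any two generic bases are related by an isomorphism over $K$ of the fields they generate. So the ranks of the maps considered below, and the vanishing of their entries, do not depend on the choice of generic basis.

Fix a generic basis, and put $L_m=\operatorname{span}(\xi_1,\dots,\xi_m)$. Condition \eqref{adm} holds for $L_m$ whenever $m\geq r-1$.

\begin{df}
For $1\leq r\leq d$, $\ r-1\leq m\leq d$ and $0\leq j\leq r$, put
$$\rho^j_{r,m}:=\rk\Big(D^{\,j}_{\xi_{m+1}}:\cW_r(L_m)\to\cW_{r-j}(L_m)\Big),$$
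and write $b_{r,m}:=\rho^0_{r,m}=\dim\cW_r(L_m)$ and $e_{r,m}:=\rho^1_{r,m}$. We also put $b_{r,d+1}:=\dim\cW_r(V^*)$.
\end{df}

Let $Z_r\subset C_r(\cK)$ be the space of cycles, and $z_r=\dim Z_r$. The complex $C_\bullet(\cK)$ is exact, so $f_{r-1}=z_r+z_{r-1}$. In particular,
\begin{equation}\label{z}
z_1=f_0-1,\qquad z_2=f_1-f_0+1,\qquad z_3=f_2-z_2 .
\end{equation}

We have $\Lambda^rL_{r-1}=0$. The line $\Lambda^rL_r$ is spanned by $\eta_r:=\xi_1\wedge\dots\wedge\xi_r$, which is nonzero on each $\omega_F$ of rank $r$. Hence
\begin{equation}\label{init}
b_{r,r-1}=f_{r-1},\qquad b_{r,r}=z_r .
\end{equation}
For $r\geq2$, the exact sequence \eqref{ex} gives
\begin{equation}\label{diff}
e_{r,m}=b_{r,m}-b_{r,m+1}\leq b_{r-1,m}.
\end{equation}

\begin{cor}\label{cHL}
Let $d/2<r\leq d$. Then $\rho^j_{r,d}=b_{r,d}$ for $0\leq j\leq 2r-d$, and $b_{r,d+1}=0$. If $2r-d\geq2$, then also $b_{r,d}\leq e_{r-1,d}$.
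\end{cor}

\begin{proof}
By density, there is a generic basis for which the line $L_d^\perp$ meets the interior of $C$. Now apply Theorem \ref{HL}. For the last statement, note that $\rho^2_{r,d}\leq\rho^1_{r-1,d}$.
\end{proof}

\begin{prop}[Pascal inequality]\label{pas}
For $r-1\leq m\leq d-1$ and $0\leq j\leq r-1$, one has
\begin{equation}\label{epas}
\rho^j_{r,m}\geq\rho^{j+1}_{r,m}+\rho^j_{r,m+1}.
\end{equation}
In particular, $\rho^j_{r,m}$ is weakly decreasing in $m$.
\end{prop}

\begin{proof}
Put $M=\cW_r(L_m)$, $x=D_{\xi_{m+1}}$ and $y=D_{\xi_{m+2}}$. Exchanging $\xi_{m+1}$ and $\xi_{m+2}$ shows that $\dim y^jM=\rho^j_{r,m}$. We estimate the kernel and the image of $x$ on $y^jM$.

By \eqref{ex} and Lemma \ref{comm}, the kernel contains $y^j\cW_r(L_{m+1})$, which has dimension $\rho^j_{r,m+1}$.

The image is $xy^jM$. The matrix of $D_\xi D_{\xi'}^{\,j}$ on $M$ is polynomial in $(\xi,\xi')$, with coefficients in the field generated over $K$ by the coordinates of $\xi_1,\dots,\xi_m$. Its rank is therefore maximal at $(\xi_{m+1},\xi_{m+2})$. Comparing with $(\xi_{m+1},\xi_{m+1})$ gives $\dim xy^jM\geq\rho^{j+1}_{r,m}$.
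\end{proof}

We mark the invariants of the polar polytope $P^*$ with an asterisk.

\begin{prop}[Reciprocity]\label{rec}
For $1\leq r\leq d$ and $r'=d+1-r$, one has
$$b^*_{r',r'}=z_{r-1},\qquad e^*_{r',r'}=e_{r,r}.$$
\end{prop}

\begin{proof}
The cone over $P^*$ is the dual cone $C^*\subset V^*$. A face $F$ of $C$ of rank $r$ corresponds to a face of $C^*$ of rank $r'$, with span $V_F^\perp$. For suitable orientations, this identifies the chain complex of $C^*$ with the cochain complex of $C$. By exactness, the cycles of rank $r'$ for $C^*$ then form the orthogonal complement $Z_r^\perp$ of $Z_r$, with respect to the basis of faces. This gives $b^*_{r',r'}=f_{r-1}-z_r=z_{r-1}$.

Let $u_1,\dots,u_{d+1}$ be the basis of $V$ dual to $\xi_1,\dots,\xi_{d+1}$. For $F$ of rank $r$ there are unique numbers $a_{ij}(F)$ such that
\begin{equation}\label{graph}
V_F=\operatorname{span}\Big(u_i+\sum_{j>r}a_{ij}(F)u_j\Big)_{i\leq r},\qquad
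V_F^\perp=\operatorname{span}\Big(\xi_j-\sum_{i\leq r}a_{ij}(F)\xi_i\Big)_{j>r}.
\end{equation}
Put
$$\varphi(F):=a_{r,r+1}(F)=\frac{(\eta_{r-1}\wedge\xi_{r+1})(\omega_F)}{\eta_r(\omega_F)}.$$

The map $w\mapsto c=\langle w,\eta_r\rangle$ identifies $\cW_r(L_r)$ with $Z_r$. By \eqref{char},
$$\langle D_{\xi_{r+1}}w,\eta_{r-1}\rangle=\pm\,\partial(\varphi c),$$
where $\varphi c$ is the pointwise product. So $D_{\xi_{r+1}}w=0$ if and only if $\varphi c\in Z_r$. Thus $e_{r,r}$ is the rank of the bilinear form
\begin{equation}\label{form}
Z_r\times Z_r^\perp\to\bR,\qquad(c,c')\mapsto\sum_F\varphi(F)\,c_Fc'_F .
\end{equation}

Now apply this description to $C^*$, which is also defined over $K$, using the generic basis $u_{d+1},\dots,u_1$. By \eqref{graph}, the function $\varphi$ is replaced by $-\varphi$, while $Z_r$ and $Z_r^\perp$ are exchanged. So $e^*_{r',r'}$ is the rank of the negative transpose of \eqref{form}.
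\end{proof}

\begin{prop}[Sweeping]\label{sweep}
Fix a linear height function taking distinct values on the vertices of $P$. For $1\leq m\leq d-1$, let $t_m$ be the number of vertices which are the highest vertex of some $m$-dimensional face of $P$. Then $e_{2,m}\geq t_m$.
\end{prop}

\begin{proof}
Put $D=D_{\xi_{m+1}}$. Let $H$ be a face of $C$ of rank $m+1$, and let $w^H$ be the weight with value $\omega_H$ at $H$ and zero elsewhere. Then $w^H\in\cW_{m+1}(L_m)$, because $\Lambda^{m+1}L_m=0$. We claim that the support of $D^{\,i}w^H$ consists of exactly the faces of $H$ of rank $m+1-i$.

The claim does not depend on the generic basis. We may therefore assume that the line $V_H\cap L_m^\perp$ is spanned by a point $o$ in the relative interior of $H$, and that $\xi_{m+1}(o)>0$. Suppose inductively that $D^{\,i}w^H$ has values $a_F\omega_F$, with $a_F>0$ for $F\subset H$ and $a_F=0$ otherwise.

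For $G\not\subset H$ we get $n_G=0$. For $G\subset H$, formulae \eqref{inc} and \eqref{nG} give
$$n_G\equiv\sum_{G\lessdot F\subset H}a_F\,g_{F,G}\pmod{V_G}.$$
So $n_G\in V_H\cap L_m^\perp=\bR o$. The classes of $n_G$ and $o$ are both nonzero elements of the pointed cone $(H+V_G)/V_G$. Hence $n_G$ is a positive multiple of $o$, and $\xi_{m+1}(n_G)>0$. This proves the claim.

Thus $D^mw^H$ lies in the image of $D:\cW_2(L_m)\to\cW_1(L_m)$, and its support is the vertex set of the face of $P$ corresponding to $H$. Choose $t_m$ faces with distinct highest vertices. The resulting vectors are triangular with respect to height, so they are linearly independent.
\end{proof}

\section{Applications to face numbers}\label{sec5}

We need an elementary fact about hyperplane sections; compare \cite{BBC}.

\begin{lem}\label{cut}
Let $Q$ be a $4$-polytope, and let $h$ be an affine function which vanishes at no vertex of $Q$ and takes both signs on $Q$.
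\begin{itemize}
\item[(i)] Either $h<0$ on some edge of $Q$, or $h>0$ on some facet of $Q$.
\item[(ii)] The function $h$ has constant sign on some $2$-face of $Q$.
\end{itemize}
\end{lem}

\begin{proof}
The vertices with $h<0$ induce a connected subgraph. If there are at least two of them, two are joined by an edge. If there is only one, take a facet not containing it. This proves (i).

If (ii) fails, the hyperplane $\{h=0\}$ cuts all $2$-faces and all facets of $Q$. These then correspond bijectively to the edges and the facets of the $3$-polytope $Q\cap\{h=0\}$. So the graph of $Q^*$ is the graph of a $3$-polytope, and hence planar. This is impossible, since the graph of a $4$-polytope contains a subdivision of $K_5$ \cite[Sect.11.1]{G}.
\end{proof}

\begin{prop}\label{three}
For a $5$-polytope, one has
$$e_{2,2}\geq\tfrac34(f_0-1),\qquad e_{2,2}+e_{2,4}\geq f_0,\qquad 2e_{2,3}\geq f_0 .$$
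\end{prop}

\begin{proof}
By Corollary \ref{cHL} for $P^*$, we have $\rho^{*j}_{4,5}=b^*_{4,5}$ for $j=0,1,2,3$. Adding the inequalities \eqref{epas} for $r=m=4$ and these four values of $j$ gives $b^*_{4,4}\geq4b^*_{4,5}$. By reciprocity,
$$e_{2,2}=e^*_{4,4}=b^*_{4,4}-b^*_{4,5}\geq\tfrac34\,b^*_{4,4}=\tfrac34\,z_1 .$$
This is the first inequality.

Next, fix a height function as in Proposition \ref{sweep}. Let $t_m^+$, resp.\ $t_m^-$, be the number of vertices which are highest, resp.\ lowest, in some $m$-face. Applying that proposition to the height function and to its negative gives $e_{2,m}\geq t_m^\pm$.

Let $v$ be a vertex which is neither the highest nor the lowest vertex of $P$. Apply Lemma \ref{cut} to the vertex figure at $v$, with $h$ the height relative to $v$. By (i), $v$ is highest in a $2$-face or lowest in a $4$-face. By (ii), $v$ is highest or lowest in a $3$-face. Both conclusions also hold for the two extreme vertices. Hence $t_2^++t_4^-\geq f_0$ and $t_3^++t_3^-\geq f_0$.
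\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
(a) Let $d=5$. Corollary \ref{cHL} gives $b_{3,6}=0$. By \eqref{init} and \eqref{diff},
\begin{equation*}
\begin{split}
f_2=\sum_{m=2}^5e_{3,m}&\leq\sum_{m=2}^5b_{2,m}\\
&=4z_2-2e_{2,2}-(e_{2,2}+e_{2,4})-2e_{2,3}.
\end{split}
\end{equation*}
Using \eqref{z} and Proposition \ref{three}, we get
$$f_2\leq4(f_1-f_0+1)-\tfrac32(f_0-1)-2f_0=4f_1-\tfrac{15}2f_0+\tfrac{11}2 .$$

(b) Let $d=6$. Corollary \ref{cHL} and Proposition \ref{pas} give $b_{4,6}\leq e_{3,6}\leq e_{3,4}$. Therefore
\begin{equation}\label{f3}
\begin{split}
f_3&=e_{4,3}+e_{4,4}+e_{4,5}+b_{4,6}\\
&\leq b_{3,3}+b_{3,4}+b_{3,5}+e_{3,4}=3z_3-2e_{3,3}.
\end{split}
\end{equation}
For the polar polytope, the same two results give
$$e^*_{4,4}\geq e^*_{4,5}+\rho^{*2}_{4,4}\geq e^*_{4,5}+\rho^{*2}_{4,6}=e^*_{4,5}+b^*_{4,6}.$$
By reciprocity, it follows that
$$z_2=b^*_{4,4}=e^*_{4,4}+e^*_{4,5}+b^*_{4,6}\leq2e^*_{4,4}=2e_{3,3}.$$
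Substituting into \eqref{f3} and using \eqref{z}, we obtain
$$f_3\leq3z_3-z_2=3f_2-4(f_1-f_0+1).\qedhere$$
\end{proof}

\begin{rem}\label{rkal}
For completeness, here is a proof of Kalai's inequality \eqref{kal}. Let $f_{12}$, $f_{23}$ and $f_{123}$ count the chains of faces of the indicated dimensions in a $5$-polytope.

If a $2$-face has $p$ edges and lies in $q$ three-dimensional faces, then $(p-3)(q-3)\geq0$. Summing over all $2$-faces gives
$$9f_2\geq3f_{12}+3f_{23}-f_{123}.$$
A $3$-polytope with $n$ facets has at most $3n-6$ edges, so $f_{123}\leq6f_{23}-12f_3$. Dually, $f_{123}\leq6f_{12}-12f_1$. Inserting the average of these two bounds gives $9f_2\geq6f_1+6f_3$. \qed
\end{rem}

\begin{proof}[Proof of Theorem \ref{quad}(a) and (b)]
Let $d=5$. By \eqref{lin5},
$$f_1^2-\tfrac{15}8f_0\big(f_2-\tfrac{11}2\big)\geq f_1^2-\tfrac{15}8f_0\big(4f_1-\tfrac{15}2f_0\big)=\big(f_1-\tfrac{15}4f_0\big)^2\geq0 .$$
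The third inequality of (a) follows by polarity, and \eqref{kal} gives $3f_2\geq4\sqrt{f_1f_3}$.

Let $d=6$. Every vertex lies on at least six edges, so $f_0\leq f_1/3$. Then \eqref{lin6} gives $f_3<3f_2-\frac83f_1$, and hence
$$f_2^2-\tfrac{32}{27}f_1f_3>f_2^2-\tfrac{32}9f_1f_2+\tfrac{256}{81}f_1^2=\big(f_2-\tfrac{16}9f_1\big)^2\geq0 .$$
The second inequality of (b) follows by polarity.
\end{proof}

\begin{cor}\label{small}
The $f$-vector of a polytope of dimension $d\leq5$ is log-concave.
\end{cor}

\begin{proof}
There is nothing to prove for $d\leq2$. For $d=3$ we have $f_1\geq f_0$ and $f_1\geq f_2$.

For $d=4$ and $d=5$ we claim that $f_2\leq4(f_1-f_0)$. If $d=4$, Euler's formula and $2f_3\leq f_2$ even give $f_2\leq2(f_1-f_0)$. If $d=5$, the claim follows from \eqref{lin5}, since $f_0\geq6$. Therefore
$$f_1^2-f_0f_2\geq(f_1-2f_0)^2\geq0 .$$
This is \eqref{lc} for $k=1$, and polarity gives $k=d-2$. The remaining case $(d,k)=(5,2)$ is contained in Theorem \ref{quad}(a).
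\end{proof}

\section{Extremal examples and counterexamples}\label{sec6}

In this section we prove parts (c) and (d) of Theorem \ref{quad}. We use the connected sum construction which underlies the known non-unimodal examples; see \cite{E} and \cite[Sect.8.6]{Z}.

Let $Q$ be a simple $d$-polytope and $R$ a simplicial $d$-polytope. Cut off a vertex of $Q$, and glue a suitable projective image of $R$ to the new facet. The resulting polytope $Q\#R$ has
\begin{equation}\label{sum}
f(Q\#R)=f(Q)+f(R)-(1,0,\dots,0,1).
\end{equation}

Put $a=\lfloor d/2\rfloor$, and define
$$u_k=\binom ak\quad\text{if }d=2a,\qquad\qquad u_k=\binom ak+\binom{a+1}k\quad\text{if }d=2a+1 .$$
The cyclic $d$-polytope $C_d(N)$ with $N$ vertices has $h$-numbers $h_i=h_{d-i}=\binom{N-d-1+i}{i}$ for $i\leq a$. Its polar has $f_k=\sum_ih_i\binom ik$, so that
\begin{equation}\label{cyc}
f_k\big(C_d(N)^*\big)=f_{d-1-k}\big(C_d(N)\big)=\frac{N^a}{a!}\big(u_k+o(1)\big)\qquad(N\to\infty).
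\end{equation}

Fix $c>0$, and consider the polytopes $C_d(N)^*\,\#\,C_d(\lfloor c^{1/a}N\rfloor)$. By \eqref{sum} and \eqref{cyc}, their ratios $f_k^2/(f_{k-1}f_{k+1})$ converge to
\begin{equation}\label{lim}
q_{d,k}(c):=\frac{(u_k+c\,u_{d-1-k})^2}{(u_{k-1}+c\,u_{d-k})\,(u_{k+1}+c\,u_{d-2-k})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{quad}(c)]
Formula \eqref{lim} gives
$$q_{5,2}(1)=\frac{8^2}{6\cdot6}=\frac{16}9,\qquad q_{6,2}(7/3)=\frac{(16/3)^2}{3\cdot8}=\frac{32}{27}.$$

Next, let $Q_M$ be obtained from the $5$-simplex by $M$ successive vertex truncations. It is simple, and $(f_0,f_1,f_2)=M(4,10,10)+O(1)$. By \eqref{cyc}, the cyclic polytope $R_M=C_5(\lfloor\sqrt{10M}\rfloor)$ has $(f_0,f_1,f_2)=M(0,5,20)+o(M)$. For $Q_M\#R_M$ we get
$$\frac{f_1^2}{f_0\,(f_2-\frac{11}{2})}\longrightarrow\frac{15^2}{4\cdot30}=\frac{15}8 .$$
The remaining cases follow by polarity.
\end{proof}

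\begin{proof}[Proof of Theorem \ref{quad}(d)]
By polarity we may assume that $k\leq(d-1)/2$. There are four cases.

\smallskip
{\it Case 1: $1\leq k\leq a-2$.} The polytope $C_d(N)$ has $f_j=\binom N{j+1}$ for $j\leq k+1$. Successively stack $N^{k+1}$ new vertices onto its facets. Each stacking adds $\binom dj$ faces of dimension $j$, for $j\leq d-2$. The result has $f_{k-1}\geq N^{k+1}$, $f_k=O(N^{k+1})$ and $f_{k+1}\geq\binom N{k+2}$. So \eqref{lc} fails for large $N$.

\smallskip
{\it Case 2: $d=2a$, $k=a-1$ and $a\geq4$.} Here
$$q_{d,k}(a)=\frac{4a^2}{\binom a2(1+a^2)}<1 .$$

\smallskip
{\it Case 3: $d=2a+1$, $k=a-1$ and $a\geq3$.} We have
$$u_{a-2}=\frac{a(a-1)(a+4)}6,\quad u_{a-1}=\frac{a(a+3)}2,\quad u_a=a+2,\quad u_{a+1}=1,\quad u_{a+2}=0 .$$
Taking $c=u_{a-1}-2$ gives
$$q_{d,k}(c)=\frac{4(u_{a-1}-1)}{(a+2)\,u_{a-2}}=\frac{12\,(a^2+3a-2)}{a(a-1)(a+2)(a+4)}.$$
This equals $32/35$ for $a=3$, and is less than $12/(a(a-1))\leq1$ for $a\geq4$.

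\smallskip
{\it Case 4: $d=2a+1$, $k=a$ and $a\geq4$.} With the same values of $u_j$,
$$q_{d,k}(1)=\frac{4u_a^2}{(u_{a-1}+1)^2}=\frac{16}{(a+1)^2}<1 .$$

\smallskip
The only pairs with $d\geq6$ and $1\leq k\leq(d-1)/2$ not covered by these cases are $(6,2)$ and $(7,3)$.
\end{proof}

Theorem \ref{main} now follows from Corollary \ref{small} and the case $k=1$ of Theorem \ref{quad}(d).

\end{document}
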